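\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Partial regularity for thin almost minimizers]{A short proof of partial regularity for thin one-phase almost minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a variational proof of the theorem of De Silva and Savin on the free boundary of almost minimizers of the thin one-phase energy. It rests on an identity which writes the energy as the integral of a square plus a boundary term. The proof that flat free boundaries are $C^{1,\alpha}$ is self-contained, and uses neither viscosity solutions nor barriers.
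\end{abstract}
\maketitle

\section{Introduction}

This note concerns almost minimizers of the {\it thin one-phase} energy
$$E(u,\Omega):=\int_\Omega|\nabla u|^2\,dX+\HH^n(\Pi(u)\cap\Omega),\qquad \Pi(u):=\{x:\ u(x,0)>0\}.$$
Here $\Omega\subset\R^{n+1}$ is open, $X=(x,y)\in\R^n\times\R$, and $\R^n$ is identified with $\{y=0\}$. The free boundary of $u$ is the set $F(u):=\Omega\cap\p_{\R^n}\Pi(u)$.

Caffarelli, Roquejoffre and Sire \cite{CRS} introduced $E$ as a fractional counterpart of the Alt--Caffarelli functional \cite{AC}. For minimizers, the regularity of flat free boundaries is due to De Silva and Roquejoffre \cite{DR}, and partial regularity to De Silva and Savin \cite{DS1}; see also \cite{DS2,EKPSS}. Almost minimizers were studied in \cite{DaT,DaET} for the classical functional, and by De Silva and Savin \cite{DS3} for $E$. Our aim is a simpler proof of the main theorem of \cite{DS3}.

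\begin{defn}
Let $\kappa\ge0$ and $\beta>0$. A nonnegative $u\in H^1(\Omega)$ is an {\it almost minimizer} in $\Omega$, with constant $\kappa$ and exponent $\beta$, if
$$E(u,B_r(X))\le(1+\kappa r^\beta)E(v,B_r(X))$$
whenever $B_r(X)\Subset\Omega$ and $v-u\in H^1_0(B_r(X))$. When $\kappa=0$ it is a {\it minimizer}.
\end{defn}

The two results below are from \cite{DS3}. The first is the optimal regularity of $u$.

\begin{thm}\label{holder}
An almost minimizer $u$ in $B_1$ is continuous, and
$$\|u\|_{C^{0,1/2}(B_{1/2})}\le C(n,\beta,\kappa)\,(1+\|u\|_{H^1(B_1)}).$$
Also, $[u]_{C^{0,1/2}(B_{r_0})}\le C(n)$ for some $r_0=r_0(n,\beta,\kappa,\|u\|_{H^1(B_1)})>0$.
\end{thm}

The second is the main theorem. We obtain it with an explicit exponent.

\begin{thm}\label{main}
If $u$ is an almost minimizer in $B_1$, then
$$\HH^{n-1}(F(u)\cap B_{1/2})\le C(n,\beta,\kappa).$$
Away from a relatively closed set of Hausdorff dimension at most $n-3$, which is empty if $n\le2$, the free boundary is a $C^{1,\alpha}$ hypersurface of $\R^n$, with $\alpha=\frac14\min\{\beta,1\}$.
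\end{thm}

The difficulty is to show that flat free boundaries are $C^{1,\alpha}$. In \cite{DS3} almost minimizers are shown to be viscosity solutions in a generalized sense. That route needs boundary $C^{1,\gamma}$ estimates, pointwise lower bounds, the barriers of \cite{DS2}, a Harnack inequality for a multivalued hodograph transform, and the regularity theorem of \cite{DR} for the linearized problem. We use none of these. Our starting point is the identity
\begin{equation}\label{square}
\int|\nabla u|^2+\frac\pi2\,\HH^n(\Pi(u))=\int\Big|\nabla u-\frac{2u^3e_n+uy\,e_{n+1}}{4u^4+y^2}\Big|^2+\text{boundary terms}.
\end{equation}
The integral on the right plays the role of the tilt excess of a minimal surface. One smooth deformation of $u$ bounds it by the squared $L^2$ distance from $u$ to the model solution, and a second one gives the linearized equation. An integration along horizontal lines shows that the $L^2$ distance does not concentrate at the free boundary, and the linearized equation reduces to Laplace's equation.

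The scheme of the argument (an $L^2$ excess, a dichotomy on Whitney balls, a dilation transversal to the edge, non-concentration, angular Fourier modes) is that of Simon \cite{S}. It was adapted to branch points of multivalued Dirichlet minimizers by Krummel and Wickramasekera \cite{KW}. In those papers the key estimates come from a monotonicity formula, while here they come from \eqref{square}. This identity is an explicit instance of the Weierstrass formula for a field of extremals; see \cite{CEF} for the general theory, including energies with boundary terms. For other variational approaches, in the classical Bernoulli problem, see \cite{SV,VL}.

Beyond textbook material we quote only three facts on exact minimizers from \cite{DS1}, listed in Theorem \ref{known}. They enter only in the blow-up analysis of the last section, for which \cite{DS3} also relies on \cite{DS1}.

Section 2 contains Theorem \ref{holder} and the compactness properties of almost minimizers. In Section 3 we reduce the flatness theorem to an improvement of flatness lemma, and prove \eqref{square} and the estimates that follow from it. The lemma is proved in Section 4, and Theorem \ref{main} in Section 5.

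\section{$C^{0,1/2}$ regularity, compactness and non-degeneracy}

{\bf Notation.} Let $E_\lambda$ be the energy with a factor $\lambda$ in front of $\HH^n$, so that $E_{c^2\lambda}(cu,\Omega)=c^2E_\lambda(u,\Omega)$. Multiplying $u$ by a constant, we take $E=E_{\pi/2}$ from now on. Since $r^\beta\le r^{\min\{\beta,1\}}$ for $r\le1$, we also assume $\beta\le1$. Constants that depend only on $n$ and $\beta$ are called universal and are denoted by $c$, $C$. For $X\in\R^n$ the rescaling
$$u_{X,r}(Y):=r^{-1/2}u(X+rY)$$
is an almost minimizer with constant $\kappa r^\beta$. We use almost minimality in the form
\begin{equation}\label{add}
E(u,B)\le E(v,B)+\kappa r^\beta E(u,B),\qquad B=B_r(X),
\end{equation}
which is trivial if $E(v,B)\ge E(u,B)$ and follows from the definition otherwise.

\subsection{$C^{0,1/2}$ regularity}
The first estimate is obtained by harmonic replacement, as in \cite{DS3}. By Morrey's Dirichlet growth theorem it implies Theorem \ref{holder}.

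\begin{prop}\label{morrey}
If $u$ is an almost minimizer in $B_r(X)$ and $\kappa r^\beta\le8^{-n-1}$, then
$$s^{-n}E(u,B_s(X))\le C(n)\Big(1+(s/r)^{1/3}\,r^{-n}\int_{B_r(X)}|\nabla u|^2\Big),\qquad 0<s\le r.$$
\end{prop}

\begin{proof}
Let $h$ be the harmonic replacement of $u$ in $B_s(X)$, $s<r$. By \eqref{add},
\begin{equation}\label{repl}
\int_{B_s(X)}|\nabla(u-h)|^2=\int_{B_s(X)}\big(|\nabla u|^2-|\nabla h|^2\big)\le\kappa s^\beta\int_{B_s(X)}|\nabla u|^2+Cs^n.
\end{equation}
Since $|\nabla h|^2$ is subharmonic, $a(s):=s^{-n}\int_{B_s(X)}|\nabla u|^2$ satisfies
$$a(s/8)\le2\cdot8^n(8^{-n-1}+\kappa s^\beta)\,a(s)+C\le\tfrac12a(s)+C.$$
Iteration gives the claim.
\end{proof}

The constant in Theorem \ref{main} does not depend on $\|u\|_{H^1}$. For this we need a universal bound near the zeros of $u$. We get it from the point selection device of the Krylov--Safonov proof of the Harnack inequality.

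\begin{prop}\label{univ}
There is a universal $C_0$ with the following property. If $u$ is an almost minimizer in $B_2$, $u(0)=0$ and $\kappa$ is small universal, then
\begin{equation}\label{norm}
E(u,B_r(X))\le C_0r^n
\end{equation}
for all balls $B_r(X)\subset B_{1/16}$.
\end{prop}

\begin{proof}
By Proposition \ref{morrey} it suffices to bound $\int_{B_{1/8}}|\nabla u|^2$. Suppose that this integral tends to infinity along a sequence $u_k$ with $\kappa_k\to0$. For $X\in B_1$ let
$$d(X):=\frac{1-|X|}8,\qquad N_k(X):=u_k(X)^2+d(X)^{1-n}\int_{B_{d(X)}(X)}|\nabla u_k|^2.$$
Fix $K\ge n$. The function $d^KN_k$ tends to $0$ on $\p B_1$, so it has a maximum point $X_k$, and $M_k:=N_k(X_k)\ge N_k(0)\to\infty$. Set $d_k:=d(X_k)$ and
$$v_k(Y):=M_k^{-1/2}u_k(X_k+d_kY),\qquad\text{so that}\qquad v_k(0)^2+\int_{B_1}|\nabla v_k|^2=1.$$
In $B_{4d_k}(X_k)$ we have $d_k/2\le d\le3d_k/2$, hence $N_k\le2^KM_k$. Thus $v_k$ is bounded in $H^1(B_4)$, and it is locally equicontinuous by Proposition \ref{morrey}. By \eqref{repl}, its $H^1$ distance from its harmonic replacement in $B_4$ tends to $0$. So a subsequence converges, locally uniformly and in $H^1_{loc}(B_4)$, to a harmonic function $v\ge0$. The Harnack inequality and the gradient estimate give
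$$1=v(0)^2+\int_{B_1}|\nabla v|^2\le C(n)\min_{\overline B_1}v^2.$$

If $|X_k|\le d_k$, then $v_k$ has a zero in $\overline B_1$. Otherwise let $Y=-X_k/|X_k|$. Then $d(X_k+d_kY)=9d_k/8$, and maximality gives $v_k(Y)^2\le(8/9)^K$. In the limit we find $1\le C(n)(8/9)^K$, which is false for $K$ large.
\end{proof}

We call an almost minimizer {\it normalized} if \eqref{norm} holds for all balls in its domain. This property is preserved by rescaling. Normalized almost minimizers have locally bounded $C^{0,1/2}$ seminorms, uniformly in $u$.

\subsection{Compactness and non-degeneracy}
In the next lemma we allow $\lambda=\infty$, with the convention $\infty\cdot0=0$.

\begin{lem}\label{gamma}
Let $v_k$ be almost minimizers of $E_{\lambda_k}$ in a ball $B$, with bounded energies, $\kappa_k\to0$ and $\lambda_k\to\lambda\in(0,\infty]$. Suppose that $v_k\rightharpoonup v$ in $H^1(B)$. Then in each ball $B'\Subset B$ the function $v$ minimizes $E_\lambda$, and
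$$E_{\lambda_k}(v_k,B')\to E_\lambda(v,B'),\qquad v_k\to v\ \text{ in }H^1(B').$$
\end{lem}

\begin{proof}
The traces on $\R^n$ converge in $L^2_{loc}$, so both terms of the energy are lower semicontinuous along the sequence. Let $w=v$ outside $B'$, with $E_\lambda(w,B)<\infty$. Take a slightly larger ball $B''\Subset B$ and a cutoff $0\le\chi\le1$, supported in $B''$ and equal to $1$ in $B'$. Since $(w-v_k)\nabla\chi\to0$ in $L^2$, the function $w_k:=\chi w+(1-\chi)v_k$ satisfies
$$E_{\lambda_k}(w_k,B'')\le E_{\lambda_k}(w,B'')+E_{\lambda_k}(v_k,B''\setminus B')+o(1).$$
We compare $v_k$ with $w_k$ in $B''$, cancel the annulus, and let $B''$ shrink to $B'$:
$$E_\lambda(v,B')\le\liminf E_{\lambda_k}(v_k,B')\le\limsup E_{\lambda_k}(v_k,B')\le E_\lambda(w,B').$$
So $v$ is a minimizer. The choice $w=v$ shows that the energies converge, and then so do the Dirichlet integrals.
\end{proof}

\begin{lem}[Non-degeneracy]\label{nondeg}
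There is a universal $\delta>0$ such that an almost minimizer in $B_1$ with $\kappa\le\delta$ and $E(u,B_1)\le\delta$ vanishes at $0$.
\end{lem}

\begin{proof}
We claim that $4^nE(u,B_{1/4})\le\frac12E(u,B_1)$ if $\delta$ is small. Iterating, we get $r^{-n}E(u,B_r)\to0$, which is impossible if $u(0)>0$.

Suppose that the claim fails for $u_k$, with $\kappa_k\to0$ and $a_k:=E(u_k,B_1)\to0$. The functions $v_k:=a_k^{-1/2}u_k$ have $E_{\lambda_k}(v_k,B_1)=1$, where $\lambda_k=\pi/(2a_k)\to\infty$. Their traces vanish on most of $B_1\cap\R^n$, so they are bounded in $H^1$. By Lemma \ref{gamma}, a weak limit $v$ vanishes on $\R^n$ and is harmonic in each half ball. Reflecting each half oddly we obtain the contradiction
\[\frac12\le\lim4^nE_{\lambda_k}(v_k,B_{1/4})=4^n\int_{B_{1/4}}|\nabla v|^2\le\frac14\int_{B_1}|\nabla v|^2\le\frac14.\qedhere\]
\end{proof}

\begin{cor}\label{comp}
Let $u_k$ be normalized almost minimizers in a ball $B$, with $\kappa_k\to0$, which are bounded at one point or in $L^2(B)$. Then a subsequence converges to a normalized minimizer $v$, locally uniformly, in $H^1_{loc}$, and in energy on balls $B'\Subset B$. Along this subsequence:
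\begin{enumerate}
\item if $X_k\in F(u_k)$ and $X_k\to X\in B$, then $X\in F(v)$;
\item on each compact subset of $B\setminus F(v)$, $\Pi(u_k)$ and $\Pi(v)$ agree for large $k$.
\end{enumerate}
\end{cor}

\begin{proof}
The convergence follows from the H\"older bound and Lemma \ref{gamma}. In view of the uniform convergence, (1) and (2) hold if every limit $X\in B$ of points $X_k\in\Pi(u_k)$ lies in $\overline{\Pi(v)}$. Lemma \ref{nondeg}, applied at $X_k$, gives $E(v,B_{2r}(X))\ge\delta r^n$ for all small $r$. If $v$ vanished on $\R^n$ near $X$, it would be Lipschitz there by odd reflection, and this energy would be $O(r^{n+1})$.
\end{proof}

\section{Regularity of flat free boundaries}

Write $x=(x',x_n)$ and $z:=(x_n,y)=\rho(\cos\theta,\sin\theta)$, with $|\theta|\le\pi$. The subscripts $n$, $y$, $\theta$ on functions denote derivatives. The model solution is
$$U(X)=U(x_n,y):=\rho^{1/2}\cos\frac\theta2=\sqrt{\frac{\rho+x_n}2},\qquad U_n=\frac12\rho^{-1/2}\cos\frac\theta2.$$
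It vanishes on the slit $S:=\{x_n\le0,\ y=0\}$ and is harmonic elsewhere. Its free boundary is the edge $L:=\{\rho=0\}$. The letter $\ell$ always denotes an affine function on $\R^n$ with $|\nabla\ell|=1$, and the functions $U_\ell(X):=U(\ell(x),y)$ are the {\it half-plane solutions}.

\begin{thm}[Flatness theorem]\label{flat}
There is a universal $\eps_1>0$ with the following property. Let $u$ be a normalized almost minimizer in $B_1$, with $\|u-U\|_{L^2(B_1)}\le\eps_1$ and $\kappa\le\eps_1^4$. Then in $B_{1/2}$ the free boundary is a graph $\{x_n=\gamma(x')\}$, with $\|\gamma\|_{C^{1,\alpha}}\le1$ and $\alpha=\beta/4$. At each of its points, $u_{X,r}$ converges to a half-plane solution as $r\to0$.
\end{thm}

\subsection{Improvement of flatness}
The theorem is obtained by iterating the next lemma, which is proved in Section 4.

\begin{lem}\label{imp}
There are universal $\eta,\eps_0\in(0,1/2)$ with the following property. Let $u$ be a normalized almost minimizer in $B_1$, with $0\in F(u)$ and
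$$\|u-U_\ell\|_{L^2(B_1)}\le\eps,\qquad\kappa\le\eps^4,\qquad0<\eps\le\eps_0.$$
Then $\|u_{0,\eta}-U_{\ell'}\|_{L^2(B_1)}\le\eta^{1/4}\eps$ for some $\ell'$.
\end{lem}

\begin{rem}\label{center}
These hypotheses force $\ell(0)\to0$ as $\eps\to0$. Indeed, by Corollary \ref{comp}, along a subsequence $u$, and hence $U_\ell$, converges in $L^2_{loc}$ to a function with a free boundary point at $0$. This rules out every limit of $\ell(0)$ in $[-\infty,\infty]$ except $0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $X\in F(u)\cap B_{3/4}$. Starting from $u_{X,1/4}$, we apply Lemma \ref{imp} repeatedly, with $\eps=C\eps_1\eta^{j\alpha}$ at step $j$. This is possible because $\alpha\le1/4$ and $4\alpha=\beta$. For each $r\le1/4$ we obtain $\ell_{X,r}$, with $\ell_{X,1/4}=x_n$, such that
$$\|u-U_{\ell_{X,r}}\|_{L^2(B_r(X))}\le C\eps_1r^{\frac n2+1+\alpha}.$$
By Remark \ref{center}, $|\ell_{X,r}(X)|\le r$ if $\eps_1$ is small.

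Let also $Y\in F(u)\cap B_{3/4}$, with $|X-Y|\le r/2$, and compare the two approximations of $u$ in $B_{r/2}(Y)$. Since $U_n(t,y)\ge cr^{-1/2}$ for $|t|\le2r$ and $r/4\le y\le r$, we find
\begin{equation}\label{ell}
|\ell_{X,r}(Y)-\ell_{Y,r/2}(Y)|+r|\nabla\ell_{X,r}-\nabla\ell_{Y,r/2}|\le C\eps_1r^{1+\alpha}.
\end{equation}
Take first $Y=X$ and sum over dyadic radii. Then $\ell_{X,r}$ converges, at the rate \eqref{ell}, to a function $\nu_X\cdot(x-X)$, and $|X\cdot e_n|+|\nu_X-e_n|\le C\eps_1$. This proves the last assertion of the theorem. Next take a dyadic $r$ comparable to $|X-Y|$, to get
$$|\nu_X-\nu_Y|\le C\eps_1|X-Y|^\alpha,\qquad|\nu_X\cdot(Y-X)|\le C\eps_1|X-Y|^{1+\alpha}.$$
(For $|X-Y|>1/8$ these follow from the previous bound.) Thus $F(u)\cap B_{3/4}$ is a graph over its projection on $\R^{n-1}$, with the required estimates. The projection contains $\{|x'|\le1/2\}$, since there $u(x',\frac14,0)>0=u(x',-\frac14,0)$ by Corollary \ref{comp}.
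\end{proof}

\subsection{The energy as a square}
For $w\ge0$ and $y\ne0$ define the vector
$$P(w,y):=p\,e_n+q\,e_{n+1},\qquad p+iq:=\frac w{2w^2-iy}=\frac{2w^3+iwy}{4w^4+y^2}.$$
Since $\sqrt{x_n+iy}=U+iy/(2U)$, a direct computation gives, for $\mu>0$,
\begin{equation}\label{P}
\nabla U=P(U,y),\quad P(\mu^{1/2}w,\mu y)=\mu^{-1/2}P(w,y),\quad|\p_wP|=(4w^4+y^2)^{-1/2}.
\end{equation}
For a nonnegative $v\in H^1(B_1)$ we set
$$A[v]:=\nabla v-P(v,y),\qquad\A(v):=\int_{B_1}|A[v]|^2.$$
Note that $A$ vanishes on $U$ and on all its translates in the direction $e_n$. The precise form of \eqref{square} is the following.

\begin{lem}\label{calib}
We have $\A(v)\le C(1+\int_{B_1}|\nabla v|^2)$, and $E(v,B_1)-\A(v)$ depends only on the values of $v$ near $\p B_1$.
\end{lem}

\begin{proof}
Let $G(X):=\frac12\arctan(2v^2/y)$, and evaluate $P$ at $(v,y)$. In $\{y\ne0\}$ the chain rule gives $G_y=2qv_y-|P|^2$, and therefore
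\begin{equation}\label{null}
|\nabla v|^2-|A[v]|^2=\p_n\Big(\frac14\log(4v^4+y^2)\Big)+G_y.
\end{equation}
We have $|P|^2\le4v_y^2-2G_y$ and $|G|\le\pi/4$. Integrating along vertical segments we get the bound on $\A(v)$, and we see that all terms in \eqref{null} are integrable.

For a.e.\ $x$ the function $v(x,\cdot)$ is in $H^1$. If $v(x,0)>0$, then $G(x,0^\pm)=\pm\pi/4$. If $v(x,0)=0$, then $v(x,y)^2=o(|y|)$ and $G(x,0^\pm)=0$. Now integrate the two terms on the right of \eqref{null} along the chords of $B_1$ in the directions $e_n$ and $e_{n+1}$ respectively. The result is $-\frac\pi2\HH^n(\Pi(v)\cap B_1)$ plus the contribution of the endpoints.
\end{proof}

\subsection{Two Caccioppoli inequalities}
In this subsection $\eps>0$ is smaller than a universal constant, and we assume:
\begin{equation}\tag{H}
\text{$u$ is a normalized almost minimizer in $B_1$,}\quad\|u-U\|_{L^2(B_1)}\le\eps,\quad\kappa\le\eps^4.
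\end{equation}
We write $f:=u-U$ and $A:=A[u]$.

\begin{lem}\label{whit}
If {\rm(H)} holds, then $\int_{B_{1/2}}\rho^2|\nabla f|^2\le C\eps^2$.
\end{lem}

\begin{proof}
Cover $B_{1/2}\setminus L$ by Whitney balls $B_r(X)$, with $X\in B_{1/2}$ and $r=\rho(X)/8$, such that the balls $B_{4r}(X)$ have bounded overlap. It suffices to show that
\begin{equation}\label{local}
r^2\int_{B_r(X)}|\nabla f|^2\le C\int_{B_{4r}(X)}(f^2+\kappa).
\end{equation}
Let $\delta$ be small universal. The left side is at most $Cr^{n+2}$ by \eqref{norm}, so we may assume that $\int_{B_{4r}(X)}f^2\le\delta r^{n+2}$. Then $\Pi(u)=\Pi(U)$ in $B_{2r}(X)$. This follows from Corollary \ref{comp}(2), because after a translation along $L$ and a rescaling we have $r=1$ and $X$ lies on a fixed circle.

Let $0\le\chi\le1$ be a cutoff supported in $B_{2r}(X)$, equal to $1$ in $B_r(X)$, with $|\nabla\chi|\le C/r$. The competitor $u-\chi^2f$ has the same set $\Pi$ as $u$. Also, $\int\nabla U\cdot\nabla(\chi^2f)=0$, since $\chi^2f$ vanishes on $S$. So \eqref{add} and the Cauchy--Schwarz inequality give, with integrals over $B_{2r}(X)$,
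$$\int|\nabla f|^2-C\kappa r^n\le\int\big|\nabla\big((1-\chi^2)f\big)\big|^2\le\int\big((1-\chi^2)|\nabla f|^2+4f^2|\nabla\chi|^2\big).$$
This implies \eqref{local}.
\end{proof}

\begin{lem}\label{cacc}
If {\rm(H)} holds, then for all $\xi\in C_c^\infty(B_{1/4})$
$$\int_{B_{1/4}}|A|^2\le C\eps^2,\qquad\Big|\int u_n\,A\cdot\nabla\xi\,\Big|\le C\eps^2\|\xi\|_{C^2}.$$
\end{lem}

\begin{proof}
By Lemma \ref{calib} and \eqref{add} we have $\A(u)\le C$, and
\begin{equation}\label{Amin}
\A(u)\le\A(v)+C\eps^4\qquad\text{if $v\ge0$ and $v=u$ outside $B_{1/2}$.}
\end{equation}

{\it Step 1: away from the edge.} We claim that
\begin{equation}\label{away}
\int_{B_{1/2}\cap\{\rho\ge1/4\}}|A|^2\le C\eps^2.
\end{equation}
By \eqref{P}, $A=\nabla f-[P(u,y)-P(U,y)]$. Where $\rho\ge1/4$ and $x_n\ge-1/8$ we have $U\ge1/4$, and $u\ge1/8$ by Corollary \ref{comp}. There the bracket is bounded by $C|f|$. Where $x_n\le-1/8$ the bracket is bounded by $|f|/|y|$, and $f(x,0)=0$ by the same corollary. Now \eqref{away} follows from Hardy's inequality on vertical segments and Lemma \ref{whit}.

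{\it Step 2: dilation in $z$.} Let $\chi:=\chi_0(|x'|)\chi_0(\rho)$, where $\chi_0\ge0$ is smooth, equals $1$ on $[0,1/4]$ and vanishes on $[1/3,\infty)$. For small $s>0$ set
$$\zeta:=\chi^2,\qquad\mu:=e^{s\zeta},\qquad\Psi(X):=(x',\mu z),\qquad v:=\mu^{-1/2}\,u\circ\Psi.$$
The map $\Psi$ is a diffeomorphism, equal to the identity outside $B_{1/2}$, with Jacobian $1+s(2\zeta+z\cdot\nabla_z\zeta)+O(s^2)$. Split $A=(A',A'')$ into its $x'$ and $z$ components. By the homogeneity of $P$ in \eqref{P},
$$A[v]=\mu^{-1/2}\big[(A'\circ\Psi,\ \mu A''\circ\Psi)+s\,(D\circ\Psi)\nabla\zeta\big],\qquad D:=z\cdot\nabla_zu-\frac u2.$$
Since $U$ is homogeneous of degree $1/2$ in $z$, we have $D=z\cdot\nabla_zf-f/2$. Hence $\|D\|_{L^2(B_{1/2})}\le C\eps$ by Lemma \ref{whit}. Changing variables and expanding in $s$,
$$\A(v)=\A(u)-s\int\Big(\zeta\,(3|A'|^2+|A''|^2)+(z\cdot\nabla_z\zeta)|A|^2-2D\,A\cdot\nabla\zeta\Big)+O(s^2).$$
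The remainder is at most $Cs^2\int_{B_{1/2}}(|A|^2+D^2)\le Cs^2$. With $s=\eps^2$, \eqref{Amin} gives
$$\int\chi^2|A|^2\le\int|z\cdot\nabla_z\zeta|\,|A|^2+4\int\chi|A|\,|D|\,|\nabla\chi|+C\eps^2.$$
As $\nabla_z\zeta=0$ for $\rho\le1/4$, the first term on the right is controlled by \eqref{away}. The second is at most $\frac12\int\chi^2|A|^2+C\eps^2$. This proves the first inequality.

{\it Step 3: translation in $x_n$.} Assume $\|\xi\|_{C^2}\le1$, and let now $\Psi(X):=X+s\xi e_n$ and $v:=u\circ\Psi$. Then $A[v]=A\circ\Psi+s\,(u_n\circ\Psi)\nabla\xi$, so
$$\A(v)=\A(u)+s\int\big(2u_n\,A\cdot\nabla\xi-\xi_n|A|^2\big)+O(s^2).$$
The second inequality follows from the first and from \eqref{Amin} with $s=\pm\eps^2$.
\end{proof}

\section{Proof of the improvement of flatness lemma}

\subsection{No concentration at the edge}
The next estimate will give the compactness of $f/\eps$ in $L^2$.

\begin{lem}\label{nonc}
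If {\rm(H)} holds and $0<\tau\le1/4$, then $\int_{B_{1/8}\cap\{\rho<\tau^9\}}f^2\le C\tau\eps^2$.
\end{lem}

\begin{proof}
On a circle around $L$, the maximum of $f^2$ is bounded by $C$ times the average of $f^2+\rho^2|\nabla f|^2$. So Lemma \ref{whit} controls thin sectors:
\begin{equation}\label{sector}
\int_{B_{1/2}\cap\{|y|\le\sigma\rho\}}f^2\le C\sigma\eps^2\qquad\text{for all }\sigma>0.
\end{equation}
It remains to consider the region $|y|>\tau\rho$. The function $W:=u^2-U^2$ satisfies
$$W_n=2u\,A\cdot e_n+\Big[\frac{4u^4}{4u^4+y^2}-\frac{4U^4}{4U^4+y^2}\Big].$$
The bracket has the sign of $W$, and $u\le C$ in $B_{1/4}$. Thus $\p_n|W|\ge-C|A|$ and $|W|\le C|f|$ there. Let $d:=\tau^3$. We integrate from $x_n\in[-d,d]$ to a point of $[d,2d]$, and average over that point. For a.e.\ $(x',y)$ with $|x'|<1/8$ and $|y|<\tau^9$ we get
$$J(x',y):=\sup_{|x_n|\le d}W^2\le\frac Cd\int_d^{2d}f^2\,dx_n+Cd\int_{-d}^{2d}|A|^2\,dx_n.$$
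By \eqref{sector} with $\sigma=\tau^6$ and Lemma \ref{cacc}, $\int J\,dx'dy\le C\tau^3\eps^2$.

On the line with coordinates $(x',y)$, the set where $|y|>\tau\rho$ and $\rho<\tau^9$ has length at most $2|y|/\tau$. On this set $U^2\ge y^2/(4\rho)\ge\tau|y|/4$ and $f^2\le J/U^2$. So the integral of $f^2$ over it is at most $8\tau^{-2}J$, and we conclude by integrating in $(x',y)$.
\end{proof}

\subsection{The linearized problem}
Equation \eqref{lin} below is a weak form of the linearized problem of \cite{DR}. No symmetry in $y$ is assumed.

\begin{lem}\label{linear}
Let $B=B_{1/8}$, and let $g\in H^1_{loc}(B\setminus L)$ vanish on $S$, with $\|g\|_{L^2(B)}\le1$. Suppose that $\phi:=g/U_n$ satisfies $U_n\nabla\phi\in L^2(B\setminus S)$ and
\begin{equation}\label{lin}
\int_{B\setminus S}U_n^2\,\nabla\phi\cdot\nabla\xi=0\qquad\text{for all }\xi\in C_c^\infty(B).
\end{equation}
Then there is an affine function $\psi(x')$ such that
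$$\int_{B_r}(g-\psi U_n)^2\le Cr^{n+3}\qquad\text{for }r\le1/16.$$
\end{lem}

\begin{proof}
Off $S$ we have $\operatorname{div}(U_n^2\nabla\phi)=U_n\Delta g$. So $g$ is harmonic there, and by odd reflection it is smooth up to $S\setminus L$ from each side. Note that
$$U_n^2\,dX=\frac14\cos^2\frac\theta2\ d\theta\,d\rho\,dx'.$$
We split off the first angular mode of $g$:
$$g=hU_n+\tilde g,\qquad h(x',\rho):=\frac1\pi\int_{-\pi}^\pi\phi\,\cos^2\frac\theta2\,d\theta.$$

By Jensen's inequality, $h$ is in $H^1$ of a half ball of $\R^n$, and $\|h\|_{L^2}\le C$. By mollification \eqref{lin} holds for Lipschitz $\xi$ with compact support. Taking $\xi=\xi(x',\rho)$ we get $\int\nabla h\cdot\nabla\xi\,d\rho\,dx'=0$. Hence the even extension of $h$ across $\{\rho=0\}$ is harmonic. Its affine part $\psi$ at $0$ depends only on $x'$, and $|h-\psi|\le C|X|^2$ in $B_{1/16}$. Thus $\int_{B_r}(h-\psi)^2U_n^2\le Cr^{n+4}$.

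It also follows that $hU_n$, and therefore $\tilde g$, is harmonic off $S$. On each circle $\tilde g$ vanishes at $\theta=\pm\pi$ and is orthogonal to $\cos(\theta/2)$, the first Dirichlet eigenfunction of $(-\pi,\pi)$. The second eigenvalue is $1$. Let $m(x',\rho):=(\int\tilde g^2d\theta)^{1/2}$ and $\mathcal L:=\Delta_{x'}+\p_\rho^2+\rho^{-1}\p_\rho$. Where $m>0$, the Cauchy--Schwarz inequality gives
$$m\,\mathcal Lm\ge\int\tilde g\,\mathcal L\tilde g\,d\theta=\rho^{-2}\int\tilde g_\theta^2\,d\theta\ge\rho^{-2}m^2.$$
In terms of $M:=m/\rho$ this reads $(\Delta_{x'}+\p_\rho^2+3\rho^{-1}\p_\rho)M\ge0$. Regard $\rho$ as the radial variable of $\R^4$. Then $M\ge0$ is subharmonic away from $\{\rho=0\}$ in the ball of radius $1/8$ of $\R^{n-1}\times\R^4$, and $\|M\|_{L^2}\le C\|g\|_{L^2}\le C$ in this ball.

The set $\{\rho=0\}$ is removable. Indeed, cutting off a test function at distance $\delta$ from it produces an error of at most
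$$C\delta^{-2}\int_{\{\rho<\delta\}}M\le C\|M\|_{L^2(\{\rho<\delta\})}\to0.$$
By the mean value inequality, $M\le C$ in the ball of radius $1/16$. So $m\le C\rho$, and $\int_{B_r}\tilde g^2\le Cr^{n+3}$.
\end{proof}

\subsection{Proof of Lemma \ref{imp}}
Let $\eta\le1/64$ be a universal constant to be chosen, and suppose that the lemma fails for $u_k$, $\ell_k$ and $\eps_k\to0$. By Remark \ref{center}, $\ell_k$ vanishes at points $X_k\to0$. After a rotation of $\R^n$, the functions $v_k:=(u_k)_{X_k,1/2}$ satisfy (H) with $\delta_k:=2^{1+n/2}\eps_k$ in place of $\eps$. By Corollary \ref{comp}, $v_k\to U$ locally uniformly and in $H^1_{loc}$.

Let $g_k:=(v_k-U)/\delta_k$. By Lemma \ref{whit}, a subsequence converges weakly in $H^1_{loc}(B_{1/2}\setminus L)$ to a function $g$, which vanishes on $S$ by Corollary \ref{comp}(2). By Lemma \ref{nonc}, $g_k\to g$ strongly in $L^2(B_{1/8})$.

By Lemma \ref{cacc}, $A[v_k]/\delta_k$ is bounded in $L^2(B_{1/4})$. We identify its weak limit in $\{y\ne0\}$, where $P$ is smooth. Differentiating $\nabla U=P(U,y)$ gives $\nabla U_n=\p_wP(U,y)\,U_n$, and so
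$$\frac{A[v_k]}{\delta_k}=\nabla g_k-\frac{P(v_k,y)-P(U,y)}{\delta_k}\ \rightharpoonup\ \nabla g-\frac{\nabla U_n}{U_n}\,g=U_n\nabla\Big(\frac g{U_n}\Big).$$
Since $\p_nv_k\to U_n$ strongly in $L^2(B_{1/4})$, the second inequality of Lemma \ref{cacc}, divided by $\delta_k$, becomes \eqref{lin} in the limit.

Let $\psi$ be given by Lemma \ref{linear}, and set $\tilde\ell_k:=(x_n+\delta_k\psi)/\sqrt{1+\delta_k^2|\nabla\psi|^2}$. As $U\in H^1_{loc}$, we have $(U_{\tilde\ell_k}-U)/\delta_k\to\psi U_n$ in $L^2_{loc}$. Hence, for large $k$,
$$\|v_k-U_{\tilde\ell_k}\|_{L^2(B_{4\eta})}\le C\eta^{(n+3)/2}\delta_k.$$
Since $B_\eta\subset B_{2\eta}(X_k)$ for large $k$, scaling back gives $\ell_k'$ with
$$\|(u_k)_{0,\eta}-U_{\ell'_k}\|_{L^2(B_1)}\le C\eta^{1/2}\eps_k,$$
where $C$ does not depend on $\eta$. This is a contradiction if $C\eta^{1/4}\le1$.\qed

\section{Partial regularity}

The passage from Theorem \ref{flat} to Theorem \ref{main} follows the treatment of minimizers in \cite{DS1}; see also \cite{EKPSS}. We give the details. The facts we quote are Theorem 4.1, Proposition 3.12 and the classification in Section 5 of \cite{DS1}, written in our normalization.

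\begin{thm}[\cite{DS1}]\label{known}
Let $v\ge0$ be even in $y$.
\begin{enumerate}
\item[(a)] If $v$ is a minimizer in $B_R$, then $r^{-n}E(v,B_r)-\frac12r^{-n-1}\int_{\p B_r}v^2$ is nondecreasing on $(0,R)$. It is constant only if $v$ is homogeneous of degree $1/2$.
\item[(b)] If $v$ does not depend on $x_1$, then it is a local minimizer in $\R^{n+1}$ if and only if its restriction to $\{x_1=0\}$ is a local minimizer in one dimension less.
\item[(c)] If $n=2$ and $v$ is a local minimizer in $\R^3$, homogeneous of degree $1/2$, with $0\in F(v)$, then $v$ is a half-plane solution.
\end{enumerate}
\end{thm}

Let $v$ be a minimizer and $X\in F(v)$. By Proposition \ref{univ}, $v$ is normalized near $X$. By Corollary \ref{comp}, $v_{X,r}$ has subsequential limits as $r\to0$. These {\it blow-ups} are minimizers with a free boundary point at $0$. Let $\Sigma(v)$ be the set of $X\in F(v)$ at which no blow-up is a half-plane solution.

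\begin{prop}\label{federer}
If $v$ is a minimizer, $s\ge0$ and $s>n-3$, then $\HH^s(\Sigma(v))=0$.
\end{prop}

\begin{proof}
We work in a ball centered on $\R^n$. The odd part of $v$ in $y$ is harmonic by reflection and vanishes on $\R^n$, so subtracting it changes all energies by a boundary term. The even part is therefore a minimizer with the same free boundary and the same blow-ups, and we may assume that $v$ is even. By (a) and the convergence of the energies, blow-ups are homogeneous. For $n\le2$, (b) and (c) give $\Sigma(v)=\emptyset$.

For $n\ge3$ we use Federer's induction on $n$ (see \cite[Chapter 11]{G}). By Corollary \ref{comp} and Theorem \ref{flat}, if normalized minimizers $v_k$ converge to $w$, then limits of points of $\Sigma(v_k)$ belong to $\Sigma(w)$. Suppose that $\HH^s(\Sigma(v))>0$, and blow up at a point where $\Sigma(v)$ has positive upper $\HH^s_\infty$ density. We obtain a homogeneous minimizer $w_1$ with $\HH^s(\Sigma(w_1))>0$. Since $s>0$, we can repeat this at a point other than $0$. The new blow-up $w_2$ is constant in the direction of that point, and $\HH^s(\Sigma(w_2))>0$. By (b), $\Sigma(w_2)\subset\R\times\Sigma(\bar w)$ for a minimizer $\bar w$ in one dimension less. This contradicts the induction hypothesis.
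\end{proof}

Call a point of $F(u)$ {\it regular} if $F(u)$ is a $C^{1,\alpha}$ hypersurface near it. The other points form a relatively closed set. Fix $s$ with $0\le s\le n-1$ and $s>n-3$.

\begin{lem}\label{cover}
There are $\kappa_s,C_s>0$, depending only on $n$, $\beta$ and $s$, with the following property. Let $u$ be a normalized almost minimizer in $B_1$, with $0\in F(u)$ and $\kappa\le\kappa_s$. Then there are finitely many balls $B_{r_i}(X_i)\subset B_1$, with $X_i\in F(u)$ and $\sum r_i^s\le1/2$, such that
$$\big(F(u)\cap B_{1/2}\big)\setminus\bigcup B_{r_i/2}(X_i)$$
consists of regular points and has $\HH^{n-1}$ measure at most $C_s$.
\end{lem}

\begin{proof}
Otherwise there are $u_k$, with $\kappa_k\to0$, for which the conclusion fails with the constant $k$. Let $v$ be a limit given by Corollary \ref{comp}. By Proposition \ref{federer} we can cover $\Sigma(v)\cap\overline B_{1/2}$ by balls $B_{r_i/4}(Y_i)$ centered in this set, with $r_i<1/4$ and $\sum r_i^s\le1/2$. For every other $Y\in F(v)\cap\overline B_{1/2}$ there is $r<1/4$ such that, after a rotation, $\|v_{Y,r}-U\|_{L^2(B_1)}<\eps_1$.

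Finitely many of the balls $B_{r_i/4}(Y_i)$ and $B_{r/2}(Y)$ cover $F(v)\cap\overline B_{1/2}$. By Corollary \ref{comp}(1) they cover $F(u_k)\cap\overline B_{1/2}$ for large $k$. In the balls of the second kind, Theorem \ref{flat} shows that $F(u_k)$ is regular, with measure bounded independently of $k$. A ball of the first kind which meets $F(u_k)$, at $X_i$ say, is contained in $B_{r_i/2}(X_i)$, and $B_{r_i}(X_i)\subset B_1$. So the conclusion holds for $u_k$ when $k$ is large, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $u$ be as in Lemma \ref{cover}. The lemma applies again to each $u_{X_i,r_i}$, and so on. The radii of the balls of generation $j$ satisfy
$$\sum r^{n-1}\le\sum r^s\le2^{-j}.$$
Hence the regular sets found at all the steps have total $\HH^{n-1}$ measure at most $2C_s$. The rest of $F(u)\cap B_{1/2}$ is covered by the balls of every generation. It is therefore $\HH^s$-null, and in particular $\HH^{n-1}$-null.

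Now let $u$ be any almost minimizer in $B_1$, and let $X\in F(u)$. By Proposition \ref{univ}, the above applies to $u_{X,r}$ with $r=c(n,\beta,\kappa,s)(1-|X|)$. Thus the set of non-regular points is $\HH^s$-null for each admissible $s$. It has dimension at most $n-3$, and for $n\le2$ the choice $s=0$ shows that it is empty. Finally take $s=n-1$, and cover $F(u)\cap B_{1/2}$ by at most $C(n,\beta,\kappa)$ of the balls $B_{r/2}(X)$. This gives the bound on $\HH^{n-1}(F(u)\cap B_{1/2})$.
\end{proof}

\end{document}
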